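\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,width=160mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,paralist}
\parskip\medskipamount
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{main}[lemma]{Main Result}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ov}{\overline}

\begin{document}
\title{A classification of dual Veronese sets over arbitrary fields,\\ without the tangent axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Schepper characterised the subvarieties of the Cartan variety related to the ternions, the degenerate split quaternions and the sextonions by three axioms on points and two families of split quadrics, over fields with more than two elements. We classify the sets that satisfy only the first two axioms and in which both families occur. The field is arbitrary, the quadrics need not be split, and only the vertices in one family are required to have constant dimension. The answer consists of four explicit series, built on Segre varieties and line Grassmannians, together with their legal projections. It follows that De Schepper's theorem also holds over $\mathbb F_2$. A free construction shows that the third axiom cannot be omitted when only one family of quadrics occurs.
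\end{abstract}

\section{Introduction}
This paper concerns point sets in projective space that are covered by quadrics and have a distinguished subspace at infinity. Some small ones are attached to degenerate composition algebras. They have been recognised by two incidence axioms and an axiom on tangent spaces. We determine what the incidence axioms imply by themselves.

\subsection{Context: Characterisations by points and quadrics}
Mazzocca and Melone \cite{MM} characterised finite quadric Veronese varieties by axioms of the following kind: two points lie on a conic, the planes of two conics meet inside the point set, and the tangents at a point span a small subspace. Schillewaert and Van Maldeghem \cite{SVM} replaced the conics by split quadrics. Over any field they obtained the second row of the split Freudenthal--Tits magic square and three of its subvarieties. Arbitrary non-degenerate quadrics were treated by De Schepper, Schillewaert and Van Maldeghem \cite{DSVM}. Cones over quadrics without lines lead to Hjelmslev planes \cite{DVM}.

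The closest work to ours is De Schepper's paper \cite{DS} on \emph{dual split Veronese sets}. These have two kinds of points, $X$ and $Z$, and two families $\Xi$ and $\Theta$ of cones over hyperbolic quadrics, subject to incidence axioms (S1), (S2) and a tangent axiom (S3). For $|\K|>2$ and $\Theta\neq\emptyset$ she proves that, up to cones, there are four examples. All lie in the Cartan variety $\mathcal E_{6,1}(\K)$. The largest is the Veronese variety over the sextonions, an algebra studied in \cite{LM,Wes}.

\subsection{Motivation: The hypotheses of the known classification}
The field $\mathbb F_2$ is explicitly left open in \cite{DS}. The difficulty is that a line through a point at infinity then has only two other points. Moreover, the four examples belong to infinite series which violate (S3). For $|\K|>2$, it is shown in \cite{DS} that (S1) and (S2) lead to so-called mutants of these series, provided that some line contained in $X$ lies in exactly one member of $\Theta$. The remaining cases are excluded there by means of (S3), and no converse is claimed for the series. Finally, the quadrics are assumed to be split and of constant dimension in each family, with larger Witt index in $\Theta$ than in $\Xi$.

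\subsection{Main result: Classification by the incidence axioms}
We remove all these restrictions, except that the vertices of the members of $\Xi$ keep a common dimension.

\textbf{Main Result--informal statement.} \textit{Over any field, the sets with $\Theta\neq\emptyset$ that satisfy (S1) and (S2) are precisely the legal projections of the following: cones over half dual Segre varieties, dual Segre varieties, cones over dual line Grassmannians, and cones over line Grassmannians with a maximal singular subspace at infinity. The classification of \cite{DS} holds over every field. Its part concerning $\Theta=\emptyset$ is false without (S3).}

Our counterexamples for $\Theta=\emptyset$ lie in $\mathbb P^{15}(\K)$ if $\K$ is infinite, and in infinite dimension if $\K$ is finite. We do not decide whether there are finite ones.

\subsection{Structure of the paper}
\textbf{Section~\ref{s:def}} contains the axioms, the examples and the formal statements. The classification is proved in \textbf{Sections~\ref{s:prel} to~\ref{s:proj}}, without using results of \cite{DS}. \textbf{Section~\ref{s:tan}} deals with the tangent axiom.

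\section{Dual Veronese sets}\label{s:def}
\subsection{Definition}
Let $\K$ be any field and $\V$ a vector space over $\K$ of any dimension. We identify a set of points of $\mathbb P(\V)$ with the set of non-zero vectors representing them. Dimensions are vector space dimensions.

Let $X$ and $Z$ be point sets which together span $\V$. Put $Y=\<Z\>$ and assume $X\cap Y=\emptyset$. Let $\Xi\neq\emptyset$ and $\Theta$ be families of finite-dimensional subspaces, called \emph{symps}. Each symp $\zeta$ meets $X$ and carries a quadratic form $q_\zeta$, with polar form $f_\zeta$, whose zero set is $\zeta\cap(X\cup Y)$. Write $X(\zeta)=X\cap\zeta$ and $Y(\zeta)=Y\cap\zeta$. The \emph{vertex} $V_\zeta$ is the space of singular vectors in the radical of $f_\zeta$. We require the following.
\begin{compactitem}
\item There is an integer $e$ such that $Y(\xi)=V_\xi$, $\dim V_\xi=e$ and $\dim\xi\geq e+3$ for all $\xi\in\Xi$.
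\item For $\theta\in\Theta$, the space $Y(\theta)$ is maximal totally singular. It decomposes as $V_\theta\oplus R_\theta$ with $\dim R_\theta\geq3$, and $Z\cap\theta$ consists of the points of $V_\theta$ and those of $R_\theta$.
\end{compactitem}

\begin{defi}
The quadruple $(X,Z,\Xi,\Theta)$ is a \emph{dual pre-Veronese set} if:
\begin{compactenum}
\item[(S1)] any two points of $X\cup Z$ lie in a common symp;
\item[(S2)] the intersection of two distinct symps is contained in $X\cup Y$.
\end{compactenum}
It is \emph{duo-symplectic} if $\Theta\neq\emptyset$, and \emph{mono-symplectic} otherwise.
\end{defi}

The \emph{pre-DSVs} of \cite{DS}, with parameters $(r,v,r',v')$, form the following special case. We have $|\Xi|>1$. The members of $\Xi$ and $\Theta$ are cones over hyperbolic quadrics of Witt index $r+1$ and $r'+1$, with vertices of dimension $v+1$ and $v'+1$, respectively. Finally $r'>r\geq1$.

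For $x\in X$, let $T_x$ be the span of the lines through $x$ contained in $X\cup Y$. For $x\in\xi$, let $T_x(\xi)$ be the tangent hyperplane in $\xi$. A dual split Veronese set is a pre-DSV satisfying
\begin{compactenum}
\item[(S3)] each $x\in X$ lies in members $\xi_1,\xi_2$ of $\Xi$ with $T_x=T_x(\xi_1)+T_x(\xi_2)$.
\end{compactenum}

We use an elementary fact on quadratic spaces freely. If $x$ is singular and $f(x,p)\neq0$, then exactly one vector $p-\lambda x$ is singular. Hence, if there are singular vectors outside the radical, they span the space, and each non-singular vector outside the radical is a sum of two non-orthogonal singular vectors.

\subsection{Examples}
Let $F$ be $A\otimes B$ or $\Lambda^2A$. Let $\Omega$ be the set of non-zero decomposable vectors $\omega=a\otimes b$ or $a\wedge b$, so that $\Omega$ is a Segre variety or a line Grassmannian. The table defines $Y=R_1\oplus R_2$, a subspace $Y_\omega\subseteq Y$ for each $\omega\in\Omega$, and the \emph{special} subspaces of $F$. Here ${}^\circ$ denotes the annihilator, $A_m$ and $B_m$ stand for arbitrary $m$-dimensional subspaces, and $C$ is an auxiliary space, possibly zero.
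\[\begin{array}{|c|c|c|c|c|c|c|}\hline
\text{type}&F&R_1&R_2&Y_\omega&\text{special}&\text{dimensions}\\\hline
\mathsf H&A\otimes B&A^*&C&a^\circ\oplus C&A\otimes b&\dim A\geq3,\ \dim B\geq2\\
\mathsf D&A\otimes B&A^*&B^*&a^\circ\oplus b^\circ&A\otimes b,\ a\otimes B&\dim A,\dim B\geq3\\
\mathsf{DG}&\Lambda^2A&A^*&C&\<a,b\>^\circ\oplus C&a\wedge A&\dim A\geq5\\
\mathsf G&\Lambda^2A&A&C&\<a,b\>\oplus C&\Lambda^2A_3&\dim A\geq4\\\hline
\end{array}\]
All spaces have finite dimension, except possibly $B$ in type $\mathsf H$ and $A$ in type $\mathsf G$. In $F\oplus Y$, put
\[X_0=\{\omega+y\mid\omega\in\Omega,\ y\in Y_\omega\},\qquad Z_0=(R_1\cup R_2)\setminus\{0\}.\]
Let $\Theta_0$ consist of the spaces $\theta_S=S\oplus\sum_{\omega\in S}Y_\omega$ with $S$ special. For $F'=A_2\otimes B_2$ or $\Lambda^2A_4$, put $V_{F'}=\bigcap_{\omega\in F'\cap\Omega}Y_\omega$. This equals $Y_\omega\cap Y_{\omega'}$ for any two non-collinear $\omega,\omega'\in F'\cap\Omega$. A \emph{shear} is a linear map $\tau:F\to Y$ with $\tau(\omega)\in Y_\omega$ for all $\omega\in\Omega$. The map $t+y\mapsto t+\tau(t)+y$ then preserves $X_0$. Let $\Xi_0$ consist of the spaces
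\[\xi_{F',\tau}=\{t+\tau(t)\mid t\in F'\}\oplus V_{F'}.\]
We call $(X_0,Z_0,\Xi_0,\Theta_0)$ a \emph{standard set}.

Write $\dim A=\ell+1$, $\dim B=k+1$ in the Segre types and $\dim A=n$ in the others. For $C=0$, the first three types are the half dual Segre variety $\mathcal{HDS}_{\ell,k}(\K)$, the dual Segre variety $\mathcal{DS}_{\ell,k}(\K)$ and the dual line Grassmannian $\mathcal{DG}_{n,2}(\K)$ of \cite{DS}. In type $\mathsf G$ with $C=0$, the set $X_0\cup Y$ is the line Grassmannian of $A\oplus\K$. A non-zero $C$ gives the cone with vertex $C$.

\begin{prop}\label{standard}
Every standard set is a duo-symplectic dual pre-Veronese set.
\end{prop}
\begin{proof}
The space $\xi_{F',\tau}$ meets $X_0\cup Y$ in a cone with vertex $V_{F'}$ over a grid or a Klein quadric. For $S$ special, $Y(\theta_S)=R\oplus\bigcap_{\omega\in S}Y_\omega$, where $R$ is a subspace of $R_1$ or $R_2$ in perfect duality with $S$. This pairing is the required hyperbolic form on $\theta_S$.

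(S1) Consider $\omega+y$ and $\omega'+y'$ in $X_0$. If $\omega,\omega'$ lie in a special subspace $S$, both points lie in $\theta_S$. Otherwise $\omega,\omega'$ are non-collinear, or the type is $\mathsf H$ and they are $a\otimes b$, $a\otimes b'$ with $b,b'$ independent. It then suffices to find a shear with $\tau(\omega)=y$ and $\tau(\omega')=y'$. By additivity and symmetry we may assume that $y'=0$ and $y\in R_1\cup R_2$. Such a shear is found among the linear maps $F\to C$ and the maps
\[a\otimes b\mapsto\mu(b)\bigl(\lambda(a)\alpha-\alpha(a)\lambda\bigr),\qquad a\wedge b\mapsto\phi(a,b,\cdot),\qquad a\wedge b\mapsto\lambda(a)b-\lambda(b)a,\]
where $\lambda,\alpha\in A^*$, $\mu\in B^*$ and $\phi\in\Lambda^3A^*$. In type $\mathsf D$ we also interchange $A$ and $B$. By inspection, any pair involving a point of $Z_0$ lies in some $\theta_S$.

(S2) Let $p=t+y\notin X_0\cup Y$ lie in a symp. If the symp is $\theta_S$, then $t\in\Omega$ and $Y(\theta_S)=Y_t+\<y\>$, and these data determine $S$. If it is $\xi_{F',\tau}$, then $t\notin\Omega$, and $t$ determines $F'$. Suppose that also $p\in\xi_{F',\tau'}$. Then $\nu=\tau-\tau'$ maps $t$ into $V_{F'}$. Whenever $t=\omega+\omega'$ with $\omega,\omega'\in F'\cap\Omega$, this gives $\nu(\omega)\in Y_\omega\cap Y_{\omega'}=V_{F'}$. The vectors $\omega$ occurring in this way span $F'$, because $t=(\omega+s)+(\omega'-s)$ for every common neighbour $s$ of $\omega,\omega'$. So $\nu(F')\subseteq V_{F'}$, and the two symps coincide.
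\end{proof}

\subsection{Legal projections}
Adapting a term of \cite{DS}, we call a subspace $K$ of $F\oplus Y$ \emph{legal} if $K\cap(\zeta+\zeta')=0$ for all $\zeta,\zeta'\in\Xi_0\cup\Theta_0\cup\{Y\}$. Equivalently, projection from $K$ is injective on the union of $Y$ and all symps. The image of a standard set under such a \emph{legal projection} clearly satisfies the axioms again. The \emph{rank} of $t\in F$ is the least number of elements of $\Omega$ with sum $t$.

\begin{prop}\label{legal}
In types $\mathsf H$, $\mathsf D$ and $\mathsf{DG}$, a subspace $K$ is legal if and only if the $F$-component of each non-zero vector of $K$ has rank at least $5$. In particular, $0$ is the only legal subspace if $\min(k,\ell)\leq3$, respectively $n\leq9$.
\end{prop}
\begin{proof}
Vectors in symps have $F$-components of rank at most $2$, so the condition is sufficient. Conversely, if $t$ has rank at most $2$, then $t$ lies in some $\xi\in\Xi_0$, and $t+Y\subseteq\xi+Y$. If $t=\omega+\omega'$ has rank exactly $2$, then $Y=Y_\omega+Y_{\omega'}$, so each vector of $t+Y$ lies in a symp by (S1). Hence a vector whose $F$-component has rank $3$ or $4$ lies in the sum of two symps.
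\end{proof}

\subsection{Main result}
\begin{main}\label{A}
Let $\K$ be an arbitrary field. Up to projective equivalence, the duo-symplectic dual pre-Veronese sets over $\K$ are precisely the legal projections of the standard sets. In particular, all their symps are cones over hyperbolic quadrics.
\end{main}

In the setting of \cite{DS} we obtain the following. A cone may have empty vertex.

\begin{main}\label{B}
Let $\K$ be an arbitrary field.
\begin{compactenum}[$(i)$]
\item The duo-symplectic pre-DSVs are the legal projections of the cones over $\mathcal{HDS}_{\ell,k}(\K)$ $(\ell\geq2$, $k\geq1)$, of the cones over $\mathcal{DG}_{n,2}(\K)$ $(n\geq5)$, and of $\mathcal{DS}_{\ell,\ell}(\K)$ $(\ell\geq2)$. Those satisfying (S3) are $\mathcal{DS}_{2,2}(\K)$ and the cones over $\mathcal{HDS}_{2,1}(\K)$, $\mathcal{HDS}_{2,2}(\K)$ and $\mathcal{DG}_{6,2}(\K)$.
\item A mono-symplectic pre-DSV satisfying (S3) is a cone with vertex $Y$ over a Segre variety $\mathcal S_{1,2}(\K)$ or $\mathcal S_{2,2}(\K)$, a line Grassmannian $\cG_{5,2}(\K)$ or $\cG_{6,2}(\K)$, or $\mathcal E_{6,1}(\K)$.
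\item There is a mono-symplectic pre-DSV with $Z=\emptyset$ and $r=1$ which contains no plane, and hence is not a legal projection of a Segre variety. If $\K$ is infinite, there is one in $\mathbb P^{15}(\K)$.
\end{compactenum}
\end{main}

\subsection{Structure of the proof}
We do not use induction on point residues. In \textbf{Section~\ref{s:prel}} we show that $Z$ is the union of at most two subspaces. In \textbf{Section~\ref{s:case}} we show that the traces on $Y$ of the points of $X$ run through a product of two Grassmann graphs, of diameter at most $2$. This leaves four cases. In \textbf{Section~\ref{s:proj}} we identify the projection of $X$ from $Y$ and lift it back into $X$. The plan of that last step comes from \cite{DS}. Our basic tool, Lemma~\ref{sum}, is a vector form of the Quadrangle Lemma of \cite{SVM}.

\section{Preliminaries}\label{s:prel}
Let $(X,Z,\Xi,\Theta)$ be a dual pre-Veronese set.

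\subsection{Basic properties}
Points $a,b$ are \emph{collinear}, written $a\perp b$, if $\<a,b\>\subseteq X\cup Y$. Inside a symp this means orthogonality. By (S1), points $a,b\in X\cup Z$ are collinear if and only if $a+b\in X\cup Y$. If they are not, then by (S2) they lie in a unique symp $[a,b]$. An \emph{$X$-line} is a line contained in $X$. For $x\in X$ put
\[Y_x=\{y\in Y\mid x+y\in X\},\qquad Z_x=Z\cap Y_x.\]
The non-zero elements of $Y_x$ are the points of $Y$ collinear to $x$. We do not know yet that $Y_x$ is a subspace. For $z,z'\in Z$, write $z\sim z'$ if all points of $\<z,z'\>$ belong to $Z$. For $\theta\in\Theta$, no point of $R_\theta$ is related by $\sim$ to a point of $V_\theta$.

\begin{lemma}\label{sum}
\begin{compactenum}[$(i)$]
\item If $a,b\in X\cup Z$ are non-collinear and $a+s,\,b-s\in X\cup Z$, then $s\in[a,b]$.
\item If $a,b,c\in X\cup Z$ are pairwise collinear and $a+c,\,b+c\in X\cup Z$, then $a+b+c\in X\cup Y$.
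\end{compactenum}
\end{lemma}
\begin{proof}
$(i)$ A symp through $a+s$ and $b-s$ shares the vector $a+b\notin X\cup Y$ with $[a,b]$. So it equals $[a,b]$.

$(ii)$ Otherwise $a+c$ and $b$ are non-collinear, and $(i)$ with $s=-c$ puts $a,b,c$ in one symp. There $a+b+c$ is singular, a contradiction.
\end{proof}

\begin{cor}\label{basic}
Let $x,u\in X$.
\begin{compactenum}[$(i)$]
\item If $x\not\perp u$, then $[x,u]$ contains $Y_x\cap Y_u$ and every point joined to both $x$ and $u$ by $X$-lines.
\item If $z\in Z\setminus Z_x$, then $\theta=[x,z]$ belongs to $\Theta$ and $z\in R_\theta$. Moreover $\theta$ contains every $X$-line $xu$ with $z\in Z_u$, and every $z'\in Z_x$ with $z'\sim z$.
\item We have $\<Z_x\>\subseteq Y_x$, and $Z_{x+y}=Z_x$ for all $y\in\<Z_x\>$.
\item If $L=xu$ is an $X$-line, then $Z_L:=Z_x\cap Z_u$ is collinear to all points of $L$.
\item If points of $X$ are pairwise collinear and independent modulo $Y$, all points of their span lie in $X$.
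\end{compactenum}
\end{cor}
\begin{proof}
In $(ii)$, the point $z$ is not in the vertex of $\theta$, which gives the first assertion. The rest of $(i)$ and $(ii)$ follows from Lemma~\ref{sum}$(i)$. Lemma~\ref{sum}$(ii)$ with $c=x$ gives $Z_{x+z}=Z_x$ for $z\in Z_x$, and $(iii)$ follows by iteration. With $c\in Z_L$ it gives $(iv)$. In $(v)$, it shows that a point on the line through two of the points is collinear to all the others. So we can use induction on the number of points.
\end{proof}

\begin{lemma}\label{inside}
Let $\theta\in\Theta$ and put $h(x)=R_\theta\cap Y_x$ for $x\in X(\theta)$.
\begin{compactenum}[$(i)$]
\item The map $h$ sends $X(\theta)$ onto the set of hyperplanes of $R_\theta$, and each $X$-line of $\theta$ bijectively onto a pencil.
\item Let $x,u\in X(\theta)$ and $z\in h(u)\setminus h(x)$. Exactly one point $u+\lambda z$ is collinear to $x$, and it is joined to $x$ by an $X$-line. Moreover $Z_x\cap Z_u\subseteq\theta$.
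\end{compactenum}
\end{lemma}
\begin{proof}
By maximality of $Y(\theta)$, no point of $X(\theta)$ is orthogonal to $R_\theta$. Since $R_\theta$ meets the radical trivially, each non-zero linear form on $R_\theta$ is $f_\theta(p,\cdot)$ for some $p\in\theta$. We can make $p$ singular by adding a vector of $R_\theta$. This proves $(i)$. The first part of $(ii)$ holds because $f_\theta(x,z)\neq0$ and $x,u$ induce independent forms on $R_\theta$. For the second part choose $\lambda$ with $x\not\perp u+\lambda z$, and apply Corollary~\ref{basic}$(i)$ and $(iii)$.
\end{proof}

\subsection{The structure of $Z$}
From here until the end of Section~\ref{s:proj}, we assume $\Theta\neq\emptyset$.

\begin{lemma}\label{local}
If $x\in X$ lies in a member of $\Theta$, then $\sim$ is an equivalence relation on $Z_x$ with at most two classes.
\end{lemma}
\begin{proof}
Let $L=xu$ be an $X$-line in some $\theta\in\Theta$; such lines exist by Lemma~\ref{inside}. By the same lemma, $Z_L$ consists of the points of $h(x)\cap h(u)\neq0$ and those of $V_\theta$. So $\sim$ divides $Z_L$ into one or two classes, which we call \emph{blocks}. We claim:
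\begin{center}
$(*)$\quad each $z\in Z_x$ is related to all points of one block, and to no other point of $Z_L$.
\end{center}
This is clear if $z\in Z_L$. Otherwise $[u,z]$ contains $L$ and $z\in R_{[u,z]}$. Then $(*)$ follows by describing $Z_L$ inside $[u,z]$.

Fix $L$ and colour each point of $Z_x$ by its block. We show that $z\sim z'$ if and only if $z,z'$ have the same colour. If $z\in Z_L$, this is $(*)$. Otherwise put $\theta=[u,z]$. By $(*)$, the point $z'$ has the colour of $z$ if and only if it is related to no point of $V_\theta$. By Lemma~\ref{inside} there is an $X$-line $L'$ through $x$ in $\theta$ with $z\in Z_{L'}$. Its blocks are the one containing $z$ and, if $V_\theta\neq0$, the point set of $V_\theta$. So $(*)$ for $L'$ shows that $z'\sim z$ if and only if $z'$ is related to no point of $V_\theta$.
\end{proof}

\begin{prop}\label{Z}
There is a decomposition $Y=R_1\oplus R_2$, possibly with a zero summand, such that $Z=(R_1\cup R_2)\setminus\{0\}$. For each $x\in X$, the set $U_i(x):=R_i\cap Y_x$ is a subspace, non-zero if $R_i\neq0$, and $Y_x=U_1(x)\oplus U_2(x)$.
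\end{prop}
\begin{proof}
First, any $z_1,z_3\in Z$ are collinear to some $x\in X$ which lies in a member of $\Theta$. Indeed, take a symp $\zeta$ through $z_1,z_3$. If $\zeta\in\Theta$, use Lemma~\ref{inside}$(i)$ and $\dim R_\zeta\geq3$. If $\zeta\in\Xi$, every point of $X(\zeta)$ is collinear to both. Suppose that none of these points lies in a member of $\Theta$. By Corollary~\ref{basic} they are all collinear to $Y$, and $V_\zeta=Y$. Then all members of $\Xi$ have vertex $Y$. So a point of $X(\zeta)$ and an $X$-point of a member of $\Theta$ lie in no common symp, against (S1).

Now let $z_1\sim z_2\sim z_3$ and choose $x$ as above. If $z_2\in Z_x$, then $z_1\sim z_3$ by Lemma~\ref{local}. If not, then $\theta=[x,z_2]$ contains $z_1$ and $z_3$ by Corollary~\ref{basic}$(ii)$. Being related to $z_2\in R_\theta$, they lie in $R_\theta$. Thus $\sim$ is an equivalence relation on $Z$, and its classes are subspaces. Each class meets each $Z_x$: if $z\notin Z_x$, then $R_{[x,z]}\cap Y_x$ is non-zero and lies in the class of $z$. By Lemma~\ref{local} there are at most two classes. This gives $R_1$ and $R_2$.

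By Corollary~\ref{basic}$(iii)$, each $U_i(x)$ is a subspace and $U_1(x)\oplus U_2(x)\subseteq Y_x$. Conversely, let $x'=x+y_1+y_2\in X$ with $y_i\in R_i$. Suppose, say, that $y_1\notin U_1(x)$. Then $x+y_1=x'-y_2\notin X\cup Y$, so $y_2\neq0$ and $[x,y_1]=[x',y_2]=:\theta$. Hence $y_1$ and $y_2$ both lie in $R_\theta$, a contradiction.
\end{proof}

A bar will denote images in $\V/Y$. The \emph{fibre} of $x\in X$ is the set $(\<x\>+Y_x)\setminus Y$ of points of $X$ projecting to the same point as $x$. The space $Y_x$ is constant on it.

\section{Case distinction}\label{s:case}
Throughout this section $\{i,j\}=\{1,2\}$. A member $\theta$ of $\Theta$ has \emph{type $i$} if $R_\theta\subseteq R_i$. Then $\theta\cap R_j=V_\theta$. By Corollary~\ref{basic}$(ii)$, $U_i(x)$ is the hyperplane $h(x)$ of $R_\theta$ for each $x\in X(\theta)$. Conversely, for $x\in X$, each subspace of $R_i$ having $U_i(x)$ as a hyperplane equals $R_\theta$ for exactly one $\theta$ through $x$. This $\theta$ is $[x,z]$, for any $z$ of the subspace outside $U_i(x)$.

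Two points $x,u\in X$ are \emph{far} if they are non-collinear and $[x,u]\in\Xi$. In that case
\begin{equation}\label{far}
Y_x\cap Y_u=V_{[x,u]},\qquad\text{so}\qquad\dim(Y_x\cap Y_u)=e.
\end{equation}
Otherwise they are \emph{near}. Near points lie in one fibre, on an $X$-line, or in a member of $\Theta$. By Corollary~\ref{basic}$(ii)$, an $X$-line on which $U_i$ is not constant lies in a symp of type $i$. So near points with $Y_x\neq Y_u$ always lie in a common member of $\Theta$.

\subsection{The members of $\Theta$ through a point}
\begin{prop}\label{contain}
If $\theta\in\Theta$ and $x\in X(\theta)$, then $Y_x\subseteq\theta$.
\end{prop}
\begin{proof}
Say $\theta=\theta_1$ has type $1$, and suppose $U_2(x)\not\subseteq\theta_1$. Take an $X$-line $L=xu$ in $\theta_1$ and put $H_i=U_i(x)\cap U_i(u)$. By Lemma~\ref{inside}$(ii)$, $H_2=V_{\theta_1}\neq U_2(x)$. So $L$ also lies in a symp $\theta_2$ of type $2$, and likewise $H_1=V_{\theta_2}$. Note that $H_i$ is non-zero and has codimension $2$ in $R_{\theta_i}$. We compute $e$ in two ways.

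Choose $z_i\in U_i(x)\setminus H_i$ and put $x'=x+z_1+z_2$. Suppose that $x'$ and $u$ are near. Then they lie in a symp of some type $i$, whose space $R$ is $U_i(x)+U_i(u)=R_{\theta_i}$. As this symp contains $u$, it is $\theta_i$. But then $z_j\in\theta_i\cap R_j=H_j$, a contradiction. So $x'$ and $u$ are far, and $e=\dim H_1+\dim H_2$.

Next choose $w_i\in X(\theta_i)$ with $H_i\not\subseteq U_i(w_i)$. We claim that $U_1(w_2)\cap R_{\theta_1}=H_1$. A point $z$ of the left side is collinear to some point $t\in L$. As $U_2(t)$ contains $H_2$, it differs from $U_2(w_2)$. So Lemma~\ref{inside}$(ii)$ gives $z\in\theta_2\cap R_1=H_1$. The other inclusion is clear. Hence $U_1(w_1)\cap U_1(w_2)$ is a hyperplane of $H_1$, and it has codimension $2$ in $U_1(w_1)$. The same holds with the indices interchanged. So $w_1,w_2$ lie in no symp of type $1$ or $2$. They are therefore far, and $e=\dim H_1+\dim H_2-2$, a contradiction.
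\end{proof}

Thus every $\theta\in\Theta$ contains the fibres of its points, and $U_j=V_\theta$ on a symp $\theta$ of type $i$. We record the consequence that we will use most.

\begin{cor}\label{near}
If $x,u$ are near and $U_i(x)\neq U_i(u)$, then $U_j(x)=U_j(u)$, the spaces $U_i(x)$ and $U_i(u)$ are hyperplanes of their sum, and $x$ lies in the unique $\theta$ through $u$ with $R_\theta=U_i(x)+U_i(u)$.\qed
\end{cor}

\begin{lemma}\label{same}
If $x\in X$ lies in a symp of type $i$ and $U_i(x')=U_i(x)$, then $x$ and $x'$ are near.
\end{lemma}
\begin{proof}
Suppose that they are far. In a symp $\theta$ of type $i$ through $x$, take $u$ with $U_i(u)\neq U_i(x)$. Since $U_j(u)=U_j(x)$, we get $\dim(Y_u\cap Y_{x'})=e-1$. So $u$ and $x'$ are near by \eqref{far}, and $x'\in\theta$ by Corollary~\ref{near}. This contradicts (S2).
\end{proof}

\subsection{The four cases}
Choose the numbering so that some point $x_0\in X$ lies in a symp of type $1$, and put $k_i=\dim U_i(x_0)$. These numbers are finite by Proposition~\ref{contain}, and $2\leq k_1<\dim R_1$.

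\begin{prop}\label{all}
The spaces $Y_x$, $x\in X$, are precisely the spaces $U_1\oplus U_2$ with $U_i\subseteq R_i$ and $\dim U_i=k_i$.
\end{prop}
\begin{proof}
Suppose that $Y_x$ has this form, and let $U\subseteq R_i$ be a $k_i$-dimensional space meeting $U_i(x)$ in a hyperplane. The symp $\theta$ through $x$ with $R_\theta=U_i(x)+U$ contains a point $u$ with $Y_u=U\oplus U_j(x)$. As Grassmann graphs are connected, all the listed spaces occur.

Suppose that $Y_{x'}$ is not in the list. By Corollary~\ref{near}, $x'$ is far from every point whose space is in the list. By \eqref{far}, $\dim(U\cap U_1(x'))$ is then the same for all $k_1$-dimensional $U\subseteq R_1$. Since $0<k_1<\dim R_1$ and $U_1(x')\neq0$, this forces $U_1(x')=R_1$. Put $\xi=[x_0,x']$ and scale so that $f_\xi(x_0,x')=1$. As $\dim\xi\geq e+3$, there is a non-singular $p\in\xi$ orthogonal to $x_0$ and $x'$. The point $x''=x_0-q_\xi(p)x'+p$ lies in $X$ and is far from both $x_0$ and $x'$. Now \eqref{far} gives $U_1(x'')=R_1\cap V_\xi=U_1(x_0)$, contradicting Lemma~\ref{same}.
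\end{proof}

Put $\delta(x,u)=\dim Y_x/(Y_x\cap Y_u)$. By Proposition~\ref{all}, $\delta$ takes all values from $0$ to
\[D=\min(k_1,\dim R_1-k_1)+\min(k_2,\dim R_2-k_2).\]
Near points have $\delta\leq1$, and all far pairs have $\delta=k_1+k_2-e$. Hence $D\leq2$. If $k_2<\dim R_2$, then symps of type $2$ exist, and so $k_2\geq2$. There remain four cases, named after the standard sets to which they will lead.
\begin{compactenum}
\item[($\mathsf H$)] $\dim R_1=k_1+1$ and $\dim R_2=k_2$;
\item[($\mathsf D$)] $\dim R_1=k_1+1$ and $\dim R_2=k_2+1$;
\item[($\mathsf{DG}$)] $\dim R_1=k_1+2\geq5$ and $\dim R_2=k_2$;
\item[($\mathsf G$)] $k_1=2$, $\dim R_1\geq4$ and $\dim R_2=k_2$.
\end{compactenum}
We have $D=1$ in the first case and $D=2$ in the others.

\begin{lemma}\label{fibres}
\begin{compactenum}[$(i)$]
\item Let $D=2$. Two points are far if and only if $\delta=2$, and they lie in one fibre if and only if $\delta=0$. Moreover $X(\theta)=\{x\in X\mid Y_x\subseteq\theta\}$ for all $\theta\in\Theta$.
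\item Let $D=1$. Each point of $X$ lies in exactly one member of $\Theta$, and points with $\delta=0$ are collinear.
\item For each $\theta\in\Theta$, the form $f_\theta$ induces an isomorphism $\ov\theta\to R_\theta^*$, and all points of $\ov\theta$ lie in $\ov X$.
\end{compactenum}
\end{lemma}
\begin{proof}
$(i)$ Pairs with $\delta=2$ exist and are far, which gives the first assertion. If $Y_x\subseteq\theta$, take $u\in X(\theta)$ with $Y_u\neq Y_x$. Then $\delta(x,u)=1$, and Corollary~\ref{near} gives $x\in\theta$. The converse is Proposition~\ref{contain}. Now let $Y_x=Y_{x'}$. At least two members of $\Theta$ pass through $x$, and both contain $x'$. So $x\perp x'$ by (S2). By Lemma~\ref{inside}$(i)$ the two points do not span an $X$-line, so they lie in one fibre.

$(ii)$ The first assertion holds because $U_1(x)$ is a hyperplane of $R_1$ and $U_2(x)=R_2$. Since far pairs exist, $|\Theta|\geq2$. Points with $\delta=0$ in different members of $\Theta$ are near by Lemma~\ref{same}, so they span an $X$-line. If $x,x'\in X(\theta)$ and $Y_x=Y_{x'}$, take $w$ in another member with $Y_w=Y_x$. Then $wx$ and $wx'$ are $X$-lines and $w\notin\theta$. So $x\perp x'$ by Corollary~\ref{basic}$(i)$.

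$(iii)$ By the above and Lemma~\ref{inside}$(i)$, points of $X(\theta)$ with the same hyperplane $h$ lie in one fibre. Let $p\in\theta$ be orthogonal to $R_\theta$, and let $x\in X(\theta)$. Choose $z\in R_\theta$ such that $x+p+z$ is singular. This vector induces the same form on $R_\theta$ as $x$, so it lies in $x+Y$. Thus $p\in Y$. The rest follows from Lemma~\ref{inside}$(i)$.
\end{proof}

\section{The projection $\ov X$ and its connection to $Y$}\label{s:proj}
\subsection{Identification of $\ov X$}
\begin{prop}\label{base}
There are a standard set with the given spaces $R_1,R_2$, and a linear map $\ov\sigma:F\to\V/Y$ restricting to a bijection $\Omega\to\ov X$, with the following properties. Say that $x\in X$ lies \emph{over} $\omega$ if $\ov x=\ov\sigma(\omega)$.
\begin{compactenum}[$(i)$]
\item If $x$ lies over $\omega$, then $Y_x=Y_\omega$.
\item Points over $\omega$ and $\omega'$ are far if and only if $\omega,\omega'$ are non-collinear in $\Omega$.
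\item The spaces $\ov\theta$, $\theta\in\Theta$, are the images of the special subspaces.
\end{compactenum}
\end{prop}
\begin{proof}
Except in case ($\mathsf D$), put $C=R_2$.

\emph{Cases $(\mathsf{DG})$ and $(\mathsf G)$.} Put $A=R_1^*$, respectively $A=R_1$. By Proposition~\ref{all} and Lemma~\ref{fibres}$(i)$, the condition $Y_x=Y_\omega$ defines a bijection $\epsilon$ from the points of $\Omega$ to those of $\ov X$. It satisfies $(i)$, $(ii)$ and $(iii)$. It remains to show that $\epsilon$ is induced by a linear map.

This is true on each special subspace, since both that subspace and the corresponding $\ov\theta$ are dual to $R_\theta$. So it is true on each line of $\Omega$. By the fundamental theorem of projective geometry it is then true on each subspace contained in $\Omega$, and the linear map is unique up to a scalar. (Compare the universality theorems of Wells \cite{Wel} and Zanella \cite{Zan}.)

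Fix a non-zero $c\in A$ and such a map $g_c$ on $c\wedge A$. For $a\notin\<c\>$, normalise the map $g_a$ on $a\wedge A$ so that it agrees with $g_c$ at $c\wedge a$. For $0\neq a\in\<c\>$ put $g_a=g_c$. We claim that $g_a(a\wedge b)=g_b(a\wedge b)$ for all independent $a,b$. This is clear if $c\in\<a,b\>$. Otherwise, consider the linear map inducing $\epsilon$ on $\Lambda^2\<a,b,c\>$ that agrees with $g_c$ on $c\wedge\<a,b\>$. It agrees with $g_a$ on $a\wedge\<b,c\>$ and with $g_b$ on $b\wedge\<a,c\>$, which proves the claim. So $(a,b)\mapsto g_a(a\wedge b)$ is bilinear and alternating, and it defines $\ov\sigma$.

\emph{Cases $(\mathsf H)$ and $(\mathsf D)$.} Put $A=R_1^*$. For non-zero $a\in A$, let $E_a$ consist of $0$ and the vectors $\ov x$ with $U_1(x)=\ker a$. This is a subspace. In case ($\mathsf H$) that follows from Lemma~\ref{fibres}$(ii)$ and Corollary~\ref{basic}$(iv)$. In case ($\mathsf D$), the $E_a$ are the images of the symps of type $2$.

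The spaces $\ov\theta$, with $\theta$ of type $1$, partition $\ov X$. By Lemma~\ref{fibres}$(iii)$, each is the image of an injective linear map $b_\theta:A\to\V/Y$ with $\<b_\theta(a)\>=\ov\theta\cap E_a$. By Corollary~\ref{near} and Lemma~\ref{same},
\begin{center}
$(\dagger)$\quad two points are far if and only if they have different $U_1$ and lie in different symps of type $1$.
\end{center}
We claim that $B=\bigcup_\theta\K b_\theta$ is a subspace of $\mathrm{Hom}(A,\V/Y)$. Let $b,b'\in B$ be non-zero and belong to different symps, and let $a,a'\in A$ be independent. Choose $x,w,x',w'\in X$ projecting to $b(a)$, $b(a')$, $b'(a')$, $b'(a)$, respectively. Adding a vector of $U_1(w)$ to $w$, we arrange that $w\perp x$. In case ($\mathsf H$) we have $w\perp x'$ automatically. In case ($\mathsf D$) we arrange it by adding a vector of $U_2(w)$, which does not disturb $w\perp x$. Similarly we arrange $x\perp w'\perp x'$.

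By $(\dagger)$ and Corollary~\ref{basic}$(i)$, all four points lie in $\xi=[x,x']\in\Xi$. In $\xi$, the point $x+w$ is collinear to some point of the line $w'x'$. By $(\dagger)$ that point is $w'+x'$. Hence
\[f_\xi(x+w',\,w+x')=f_\xi(x,x')+f_\xi(w,w')=f_\xi(x+w,\,w'+x')=0.\]
So $x+w'$ and $w+x'$ are collinear. They project to $(b+b')(a)\in E_a$ and $(b+b')(a')\in E_{a'}$, and therefore lie in the same symp of type $1$. As $a,a'$ were arbitrary, $b+b'$ maps $A$ into a single $\ov\theta$ and each $a$ into $E_a$. So it is a multiple of $b_\theta$, and the claim follows.

Define $\ov\sigma(a\otimes b)=b(a)$. In case ($\mathsf D$), fix $a$ and use the isomorphisms $B\to E_a\to R_2^*$ to identify $R_2$ with $B^*$. Since $U_2$ is constant on symps of type $1$, all assertions follow.
\end{proof}

\subsection{Lifting $\Omega$ into $X$}
\begin{prop}\label{lift}
There is a linear map $\sigma:F\to\V$ which lifts $\ov\sigma$ and satisfies $\sigma(\Omega)\subseteq X$.
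\end{prop}
\begin{proof}
Write $ab$ for $a\otimes b$ or $a\wedge b$, and put $B=A$ in the latter case. Fix bases $(a_i)$ of $A$ and $(b_j)$ of $B$, the same if $B=A$. The non-zero \emph{monomials} $a_ib_j$, taken up to sign, form a basis of $F$. Give $Y$ the basis formed by the dual bases (by $(a_i)$ in type $\mathsf G$) and a basis of $C$. For each monomial $\beta$, the space $Y_\beta$ is then spanned by basis vectors.

\emph{Step 1: There are points $x_\beta$ over the monomials $\beta$ such that $x_\beta\perp x_\gamma$ whenever $\beta,\gamma$ are collinear.}

Start with arbitrary points $x_\beta$. If $\beta\neq\gamma$ and $Y_\beta=Y_\gamma$, the type is $\mathsf H$ and Lemma~\ref{fibres}$(ii)$ applies. Every other collinear pair lies in exactly one \emph{cluster}, defined as follows. In the Segre types the clusters are these pairs themselves. In type $\mathsf{DG}$ they are the triples $\{a_ia_j,a_ja_k,a_ia_k\}$. In type $\mathsf G$ they are the sets of all monomials involving a given $a_i$.

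For a given cluster, the spaces $Y_\beta$ have the form $H\oplus\<y_\beta\>$, with $H$ fixed and the $y_\beta$ pairwise distinct basis vectors. The other clusters through $\beta$ single out other basis vectors of $Y_\beta$, and these lie in $H$. Two points over members $\beta,\gamma$ of the cluster lie in a symp $\theta$ with $Y(\theta)=Y_\beta+Y_\gamma$. There both points are orthogonal to $H$, while $f_\theta(y_\beta,x_\gamma)\neq0$.

Choose one member $\gamma$ in each cluster. For every other member $\beta$, add to $x_\beta$ the multiple of $y_\beta$ which makes it collinear to $x_\gamma$. Each point receives finitely many corrections. Those made for other clusters lie in $H$, so they do not interfere. If $\beta,\beta',\gamma$ are distinct members of the cluster, then also $x_\beta\perp x_{\beta'}$. Otherwise $x_\gamma\in[x_\beta,x_{\beta'}]$ by Corollary~\ref{basic}$(i)$, and Proposition~\ref{contain} would give $y_\gamma\in Y_\beta+Y_{\beta'}$.

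\emph{Step 2: The linear map with $\sigma(\beta)=x_\beta$ sends $\Omega$ into $X$.}

Call $a\in A$ \emph{good} if $\sigma(aB)\subseteq X\cup\{0\}$. By Corollary~\ref{basic}$(v)$, every $a_i$ is good, and $\sigma(Ab_j)\subseteq X\cup\{0\}$ for all $j$. It suffices to show that $a+a'$ is good when $a,a'$ are good and independent. By the same corollary, we only need that $\sigma((a+a')b_j)$ and $\sigma((a+a')b_l)$ are collinear whenever $j\neq l$ and both are non-zero.

Suppose first that $F=A\otimes B$, or that $a,a',b_j,b_l$ are independent. Then $\sigma(ab_j)$, $\sigma(a'b_j)$, $\sigma(a'b_l)$, $\sigma(ab_l)$ form a quadrangle of $X$-lines whose opposite vertices are far. So it lies in a member of $\Xi$. Hence $\sigma((a+a')b_j)$ is collinear to some point of the line $\sigma(\<a,a'\>b_l)$. By Proposition~\ref{base}$(ii)$, that point is $\sigma((a+a')b_l)$.

Now let $F=\Lambda^2A$ and $\dim\<a,a',b_j,b_l\>\leq3$. If the dimension is $2$, the two points coincide. Otherwise, say $b_j\notin\<a,a'\>$. Then $\sigma(aa')$, $\sigma(ab_j)$, $\sigma(a'b_j)$ are pairwise collinear. They span a plane in $X$ containing both points.
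\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Main Result~\ref{A}]
One direction is Proposition~\ref{standard}. For the other, define $\varphi:F\oplus Y\to\V$ by $\varphi(t+y)=\sigma(t)+y$. By Propositions~\ref{base} and~\ref{lift}, $\varphi$ maps $X_0$ bijectively onto $X$, as sets of vectors, and $Z_0$ onto $Z$. In particular $\varphi$ is surjective.

Let $p$ be a non-singular vector of a standard symp. We claim that $\varphi(p)\notin X\cup Y$. Either $p=\omega+y$ with $y\notin Y_\omega$, and the claim follows from Proposition~\ref{base}$(i)$. Or $p$ is a sum of two points of $X_0$ with non-collinear $F$-components, and it follows from Proposition~\ref{base}$(ii)$. So $\varphi$ preserves both collinearity and non-collinearity, and it is injective on each standard symp.

Each member of $\Theta$ is spanned by the fibres it contains. So $\varphi(\Theta_0)=\Theta$ by Proposition~\ref{base}$(iii)$. Let $x,x'\in X$ be far. Being far depends only on the fibres, so their common neighbours in $X$ are joined to them by $X$-lines. Hence $[x,x']$ contains all their common neighbours, by Corollary~\ref{basic}$(i)$. There is a common neighbour in $X$, because there is one in the standard set. Therefore $[x,x']$ is spanned by $x$, $x'$ and their common neighbours. The same description holds in the standard set, and so $\varphi(\Xi_0)=\Xi$.

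Finally, suppose $\varphi(p)=\varphi(p')$ for non-singular vectors $p,p'$ of standard symps $\zeta,\zeta'$. Then $\varphi(\zeta)=\varphi(\zeta')$ by (S2). So $\zeta$ and $\zeta'$ have the same points in $X_0$, whence $\zeta=\zeta'$ and $p=p'$. Thus $\varphi$ is injective on the union of $Y$ and all symps, and its kernel is legal.
\end{proof}

\section{The tangent axiom}\label{s:tan}
\subsection{Duo-symplectic sets}
\begin{proof}[Proof of Main Result~\ref{B}$(i)$]
Type $\mathsf G$ has $r=r'=2$, so it is not a pre-DSV. In type $\mathsf D$ we have $r=1$, and the members of $\Theta$ have Witt indices $\ell+1$ and $k+1$, so we need $k=\ell$. In types $\mathsf H$ and $\mathsf{DG}$ we have $(r,r')=(1,\ell)$ and $(2,n-2)$. This gives the first assertion.

Consider a point $x$ of a standard set. Applying a shear, we may assume $x=\omega=ab$. Then $T_x=T_\omega\oplus Y_\omega$, where $T_\omega=A\otimes b+a\otimes B$ or $T_\omega=\<a,b\>\wedge A$. Indeed, if $\omega'+y'$ is collinear to $\omega$ and $\omega'\notin\<\omega\>$, then $y'\in Y_{\omega'}\cap Y_{\omega+\omega'}\subseteq Y_\omega$. The vectors of $T_\omega$ have rank at most $2$, so legal projections are injective on $T_x$ by Proposition~\ref{legal}. Hence a legal projection satisfies (S3) if and only if the standard set does.

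The $F$-components of $T_x(\xi_{F',\tau})$ form $T_\omega\cap F'$. In the Segre types this adds one dimension in each summand of $T_\omega/\<\omega\>=A/\<a\>\oplus B/\<b\>$. So (S3) forces $\dim A,\dim B\leq3$. In type $\mathsf{DG}$ it is $\<a,b\>\wedge A_4$, and (S3) forces $n\leq6$.

Suppose that $n=5$ and that $\xi_{\Lambda^2A_4,\tau}$ and $\xi_{\Lambda^2A_4',\tau'}$ satisfy (S3) at $x$. Then $A_4\neq A_4'$, so $A_4\cap A_4'=\<a,b,c\>$ for some $c$. The $A^*$-component of a shear is given by an alternating trilinear form. A vector of $Y$ in the sum of the two symps is $(\tau-\tau')(t)$ modulo the two vertices, with $t\in\Lambda^2\<a,b,c\>$. To control it on $c$, note that $x$ lies in both symps, so $(\tau-\tau')(a\wedge b)$ vanishes on $c$. So do the images of $a\wedge c$ and $b\wedge c$, and so do both vertices. Hence the sum does not contain $Y_\omega$, a contradiction.

In the four remaining cases (S3) holds with $\tau=0$. Take $A_2+A_2'=A$ and $B_2+B_2'=B$, respectively $A_4\cap A_4'=\<a,b\>$. By Proposition~\ref{legal} these cases have no proper legal projections.
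\end{proof}

\subsection{Mono-symplectic sets}
We use the following part of the Main Result of \cite{SVM}, valid over every field. Suppose that $Z=\emptyset$, that $|\Xi|>1$, and that all symps are hyperbolic quadrics of Witt index $r+1\geq2$. If (S1) and (S2) hold and $\dim T_x\leq4r+1$ for all $x$, then $X$ is one of $\mathcal S_{1,2}(\K)$, $\mathcal S_{1,3}(\K)$, $\mathcal S_{2,2}(\K)$, $\cG_{5,2}(\K)$, $\cG_{6,2}(\K)$, the half-spin variety $\mathcal D_{5,5}(\K)$, and $\mathcal E_{6,1}(\K)$.

\begin{proof}[Proof of Main Result~\ref{B}$(ii)$]
As $\Theta=\emptyset$, Corollary~\ref{basic} gives $Z_x=Z$ and $Y_x=Y$ for all $x\in X$, and every symp has vertex $Y$. So $X$ is a cone over $\ov X$, and $\ov X$ inherits the three axioms. Axiom (S3) implies the bound on $\dim T_x$, so $\ov X$ is in the above list. As in the previous proof, (S3) excludes $\mathcal S_{1,3}(\K)$. In $\mathcal D_{5,5}(\K)$, two symps through a point share a $4$-dimensional singular subspace. Their tangent spaces therefore span at most $7+7-4=10$ dimensions, whereas $\dim T_x=11$.
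\end{proof}

\subsection{A free construction}
We imitate Hall's free completion of partial planes \cite{Hall} inside a fixed projective space. Take $\dim\V=16$ if $\K$ is infinite and $\dim\V=\aleph_0$ otherwise, and put $\kappa=|\V|$. Then $\V$ is not the union of fewer than $\kappa$ subspaces of dimension at most $15$.

A \emph{grid} is a hyperbolic quadric spanning a $4$-dimensional subspace. Let $\cG$ be a family of grids, with union $X$. Two distinct points are \emph{adjacent} if they lie on a line of a member of $\cG$; \emph{non-adjacent} points are always understood to be distinct. Consider the condition
\begin{compactenum}
\item[(W1)] there are no triangles, every quadrangle lies in a member of $\cG$, and two non-adjacent points lie in at most one member.
\end{compactenum}
Under (W1), two common neighbours of non-adjacent points $x,x'$ form a quadrangle with them. So either $x,x'$ lie in a member, which then contains all their common neighbours, or they have at most one common neighbour $s$. Their \emph{hull} is that member, or $xs\cup sx'$, or the two points themselves if there is no $s$. We call $\cG$ \emph{sparse} if it satisfies (W1) and
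\begin{compactenum}
\item[(W2)] for non-adjacent $x,x'\in X$ we have $x+x'\notin X$, and if $x+x'=w+w'$ with $w,w'\in X$, then $w,w'$ lie in the hull of $x,x'$.
\end{compactenum}

\begin{lemma}\label{extend}
Let $\cG$ be sparse with $|\cG|<\kappa$, and let $x,x'\in X$ be non-adjacent points in no common member. Then there is a grid $G$ through $x,x'$ such that $\cG\cup\{G\}$ is sparse.
\end{lemma}
\begin{proof}
Let $P$ be the hull of $x,x'$, and put $\pi=\<P\>$. Any two non-adjacent points of $P$ have hull $P$. Every point of $\pi\setminus P$ is a sum of two such points. So (W2) gives $\pi\cap X=P$, and
\begin{equation}\label{old}
w,w'\in X,\quad 0\neq w+w'\in\pi\setminus X\quad\Longrightarrow\quad w,w'\in P.
\end{equation}
Extend $\pi$, one vector at a time, to a $4$-dimensional space $\xi$ such that $\xi\cap\<\pi,G_1,G_2,G_3\>=\pi$ for all $G_1,G_2,G_3\in\cG$. Each step has to avoid fewer than $\kappa$ subspaces of dimension at most $15$, so this is possible. Choose a grid $G$ in $\xi$ with $G\cap\pi=P$. Call the points of $X$ \emph{old} and those of $G\setminus P$ \emph{new}.

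(W1) A line of $G$ is contained in $P$ or has at most one old point. So adjacency between old points is unchanged. New points are adjacent only to points of $G$, and hence lie in no triangle. Suppose that a quadrangle has a new vertex whose opposite vertex is not in $G$. Its other two vertices are then non-adjacent points of $P$ with an old common neighbour outside $P$, which is impossible. Finally, non-adjacent points of $P$ lie in no member of $\cG$.

(W2) Consider a relation $u+u'=w$ or $u+u'=w+w'$ with $u,u'$ non-adjacent. If all terms are old, or all lie in $G$, then (W2) holds for it. Assume otherwise. Move the new terms to one side and the old terms to the other, and let $p$ be the common value. There are at most three old terms, so $p\in\pi$ by the choice of $\xi$. A single new term is not in $\pi$, and a single old term would lie in $P$. So there are two terms of each kind. By \eqref{old}, $p=0$ or $p\in P$.

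If $p=0$, then $w,w'$ represent the same points as $u,u'$. If $p\in P$, the new terms lie on a line of $G$ through $p$, and the old terms lie on an old line through $p$. As $u,u'$ are non-adjacent, these lines are $pu$ and $pu'$. They belong to the hull of $u,u'$, and they contain $w$ and $w'$.
\end{proof}

\begin{proof}[Proof of Main Result~\ref{B}$(iii)$]
Start with four grids spanning independent subspaces. They form a sparse family. List the pairs of points of $\mathbb P(\V)$ in a sequence of length $\kappa$ in which every pair occurs $\kappa$ times. At each stage, apply Lemma~\ref{extend} to the listed pair if it satisfies the hypotheses. At limit stages take unions, which are again sparse. Before the end there are always fewer than $\kappa$ grids.

Let $X$ be the union of the final family and $\Xi$ the set of spans of its members, and replace $\V$ by $\<X\>$. Any two points of $X$ lie in a member, so (S1) holds. A point of $\<G\>\setminus G$ is a sum of two non-adjacent points with hull $G$. By (W2) it lies neither in $X$ nor in the span of another member. Thus $X\cap\<G\>=G$, and (S2) holds. Since there are no triangles, $X$ contains no plane. Every Segre variety $\mathcal S_{\ell,k}(\K)$ other than a single grid does contain planes.
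\end{proof}

\begin{thebibliography}{99}
\bibitem{DS} A. De Schepper, A geometric characterisation of subvarieties of the standard $\mathsf E_6$-variety related to the ternions, degenerate split quaternions and sextonions over arbitrary fields, arXiv:2006.05285.
\bibitem{DSVM} A. De Schepper, J. Schillewaert and H. Van Maldeghem, A uniform characterisation of the varieties of the second row of the Freudenthal--Tits magic square over arbitrary fields, \emph{J. Comb. Algebra} \textbf{7} (2023), 227--282.
\bibitem{DVM} A. De Schepper and H. Van Maldeghem, Veronese representation of projective Hjelmslev planes over some quadratic alternative algebras, arXiv:2001.03395.
\bibitem{Hall} M. Hall, Projective planes, \emph{Trans. Amer. Math. Soc.} \textbf{54} (1943), 229--277.
\bibitem{LM} J. M. Landsberg and L. Manivel, The sextonions and $E_{7\frac12}$, \emph{Adv. Math.} \textbf{201} (2006), 143--179.
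\bibitem{MM} F. Mazzocca and N. Melone, Caps and Veronese varieties in projective Galois spaces, \emph{Discrete Math.} \textbf{48} (1984), 243--252.
\bibitem{SVM} J. Schillewaert and H. Van Maldeghem, On the varieties of the second row of the split Freudenthal--Tits Magic Square, \emph{Ann. Inst. Fourier} \textbf{67} (2017), 2265--2305.
\bibitem{Wel} A. L. Wells, Universal projective embeddings of the Grassmannian, half spinor, and dual orthogonal geometries, \emph{Quart. J. Math. Oxford} \textbf{34} (1983), 375--386.
\bibitem{Wes} B. W. Westbury, Sextonions and the magic square, \emph{J. London Math. Soc.} \textbf{73} (2006), 455--474.
\bibitem{Zan} C. Zanella, Universal properties of the Corrado Segre embedding, \emph{Bull. Belg. Math. Soc. Simon Stevin} \textbf{3} (1996), 65--79.
\end{thebibliography}
\end{document}
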